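\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Random lemniscates by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r$ be the quotient of two independent complex Kostlan polynomials of degree $n$. Lerario and Lundberg proved that the lemniscate $\Gamma=\{|r|=1\}$ has average \emph{spherical length} $\frac{\pi^2}{2}\sqrt n$. We give a half-page proof, based on a change of variables and on the invariance of $r$ under rotations of the \emph{target} sphere.

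The same argument gives, for every $n$, the exact average number of points at which $\Gamma$ is tangent to a meridian. It is asymptotic to $\frac{4-\sqrt2}{2}n$, which corrects the constant found by Lerario and Lundberg. We also give a short proof of their theorem that every \emph{arrangement} of circles occurs in a disk of radius $n^{-1/2}$ with probability bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

This note gives elementary proofs of the three theorems of A. Lerario and E. Lundberg \cite{LL} on random rational lemniscates. Its principal subject is the first of them, the formula for the average length. No result of \cite{LL} is assumed; references to its sections are to the arXiv version.

\subsection{Random lemniscates}
Fix $n\geq1$ and put
\[
r=\frac pq,\qquad p(z)=\sum_{k=0}^n a_kz^k,\qquad q(z)=\sum_{k=0}^n b_kz^k,
\]
where all the coefficients are independent and $a_k,b_k\sim N_\C\big(0,\binom nk\big)$. Here $N_\C(0,\sigma^2)$ is the law with density $(\pi\sigma^2)^{-1}e^{-|z|^2/\sigma^2}$. Almost surely $p$ and $q$ are coprime and $r$ has degree $n$. We regard $r$ as a self-map of the Riemann sphere $\hat\C$, which we identify with the unit sphere $S^2\subset\R^3$ by stereographic projection. The \emph{random lemniscate} is the preimage of the equator $S^1=\{|w|=1\}$:
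\[
\Gamma=r^{-1}(S^1).
\]

\subsection{The average length}
By a theorem of A. Eremenko and W. Hayman \cite{EH}, the spherical length $|\Gamma|$ never exceeds $2\pi n$. Its mean was found in \cite{LL}.

\begin{thmi}
For every $n\geq1$ we have $\EE|\Gamma|=\frac{\pi^2}{2}\sqrt n$.
\end{thmi}

The proof in \cite{LL}, the only one we know of in the literature, uses the integral geometry formula to pass to the zeros of $|p|^2-|q|^2$ on a great circle, and counts these by the Kac--Rice formula for a non-Gaussian field. The required joint density is obtained from the characteristic function of a Hermitian form, by Fourier inversion and residues.

None of these steps is needed. The law of $r$ is unchanged when its \emph{values} are rotated, so each point of the target sphere contributes equally to the average length of a preimage. We may therefore integrate over the whole sphere instead of the equator. A change of variables then gives
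\[
\EE|\Gamma|=2\pi\,\EE\frac{|r'(0)|}{1+|r(0)|^2},
\]
and the last expectation is computed in two lines. The complete proof consists of Lemma \ref{lemma:inv} and Section \ref{sec:length}.

\subsection{Meridian tangents}
Let $\nu(\Gamma)$ be the number of points where $\Gamma$ is tangent to a meridian, that is, to a line through the origin of $\C$. Inserting the curvature as a weight in the same argument gives the following.

\begin{thmi}
For every $n\geq 1$,
\[
\EE\,\nu(\Gamma)=n+\frac{\binom n2}{n+\sqrt{\binom n2}}\;\sim\;\frac{4-\sqrt2}{2}\,n .
\]
\end{thmi}

In \cite{LL} only an asymptotic formula is given, with the constant $\frac{32-\sqrt2}{28}\approx1.092$ in place of $\frac{4-\sqrt2}{2}\approx1.293$. The difference comes from a factor $2$ missing in a second derivative. If we omit the same factor, our computation returns exactly their constant (Remark \ref{rem:constant}).

\subsection{Hilbert's Sixteenth Problem on a local scale}
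The third theorem of \cite{LL} concerns the mutual position of the components of $\Gamma$.

\begin{thmi}
Each arrangement of finitely many disjoint circles is realized by $\Gamma$ in a given disk of radius $\rho n^{-1/2}$ with a probability that stays bounded away from zero as $n\to\infty$.
\end{thmi}

Here we keep the plan of \cite{LL}, a form of the barrier method of F. Nazarov and M. Sodin \cite{NS}: build a model curve by adding one pole at a time, then show that the random curve can be close to the model. The first step is shortened by Rouch\'e's theorem, and the second becomes a single convergent product. It follows, as in \cite{LL}, that the average number of components has order $n$.

\subsection{Related work}
Invariance under rotations of the domain is used throughout \cite{LL}. Invariance under rotations of the target was observed by Z. Kabluchko and I. Wigman \cite[Lemma 2.1]{KW} for the scaling limit of $r$, in their proof that the average number of components is asymptotic to a constant times $n$. They also sketch a coefficientwise approximation argument similar to the one in Section \ref{sec:local}.

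The two identities \eqref{eq:two} below belong to the classical length--area method. Changes of variables also underlie the Kac--Rice formulas; see M. Stecconi \cite{St} for a general version for maps between manifolds. There, regularity hypotheses are needed to pass from almost every level to a prescribed one. In our situation symmetry makes this passage automatic. Counting tangencies by total curvature, as in Section \ref{sec:pole}, is a classical device of integral geometry \cite{Sa}.

The length of random \emph{polynomial} lemniscates was computed by E. Lundberg and K. Ramachandran \cite{LR} with the Kac--Rice method. Curves on which two planar Gaussian waves have equal modulus appear in optics as L lines, whose statistics were studied by M. Dennis \cite{De}. Much stronger deterministic results on the shapes of lemniscates than our Lemma \ref{lemma:model} are due to C. Bishop, A. Eremenko and K. Lazebnik \cite{BEL}.

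\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and proves the invariance. The length is computed in Section \ref{sec:length}, and the number of meridian tangents in Section \ref{sec:tangents}. Section \ref{sec:topology} treats arrangements and the number of components.

\section{Preliminaries}\label{sec:prelim}

\subsection{Change of variables}
The spherical length element is $ds=2|dz|/(1+|z|^2)$, and $dA$ is the corresponding area element. The equator has length $2\pi$ and the sphere has area $4\pi$. Away from its finitely many critical points, $r$ is a conformal local diffeomorphism. It multiplies lengths by the \emph{spherical derivative}
\[
r^\#(z)=\frac{(1+|z|^2)\,|r'(z)|}{1+|r(z)|^2}
\]
(extended continuously to $\hat\C$), and areas by $(r^\#)^2$.

We use the usual change of variables formula with multiplicities: if $F:M\to N$ is a smooth map between Riemannian manifolds of equal dimension, with absolute Jacobian $JF$, and $\varphi\geq0$ is a Borel function, then
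\begin{equation}\label{eq:area}
\int_M\varphi\, JF=\int_N\ \sum_{x\in F^{-1}(y)}\varphi(x)\,dy .
\end{equation}
Critical points of $r$ are omitted from all sums and integrals below; this changes no length or area. All our integrands are nonnegative, so expectations and integrals may be interchanged.

\subsection{Unitary invariance}
The rotations of $\hat\C$ are the maps
\[
g(z)=\frac{\lambda z+\mu}{-\ol\mu z+\ol\lambda},\qquad |\lambda|^2+|\mu|^2=1 .
\]

\begin{lemma}\label{lemma:inv}
For each rotation $g$, both $g\circ r$ and $r\circ g$ have the same law as $r$.
\end{lemma}

\begin{proof}
Passing from $r$ to $g\circ r$ multiplies every pair $(a_k,b_k)$ by a unitary matrix, which preserves its law. Passing to $r\circ g$ makes a unitary change of the variable $v\in\C^2$ in the homogenizations of $p$ and $q$. These are independent centered complex Gaussian fields with covariance $\sum_k\binom nk(v_1\ol{v_1'})^k(v_2\ol{v_2'})^{n-k}=\langle v,v'\rangle^n$, so their law is preserved too.
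\end{proof}

\section{Geometry: the average length}\label{sec:length}

\begin{thm}\label{thm:length}
For every $n\geq1$ we have $\EE|\Gamma|=\frac{\pi^2}{2}\sqrt n$.
\end{thm}

\begin{proof}
For $w\in\hat\C$ set
\[
\Phi(w)=\sum_{z\in r^{-1}(w)}\frac1{r^\#(z)} .
\]
Changing variables by $w=r(z)$, first for lengths and then for areas, we get
\begin{equation}\label{eq:two}
|\Gamma|=\int_{S^1}\Phi\,ds,\qquad\qquad \int_{\hat\C}\Phi\,dA=\int_{\hat\C}r^\#\,dA .
\end{equation}
Replacing $r$ by $g\circ r$ turns $\Phi$ into $\Phi\circ g^{-1}$, and replacing $r$ by $r\circ g$ turns $r^\#$ into $r^\#\circ g$. By Lemma \ref{lemma:inv}, the functions $\EE\Phi(w)$ and $\EE r^\#(z)$ are therefore constant on the sphere. The second identity in \eqref{eq:two} shows that the two constants are equal, and then the first gives
\[
\EE|\Gamma|=2\pi\,\EE r^\#(0)=2\pi\,\EE\frac{|a_1b_0-a_0b_1|}{X},\qquad X=|a_0|^2+|b_0|^2 .
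\]
Given $a_0$ and $b_0$, the variable $a_1b_0-a_0b_1$ has law $N_\C(0,nX)$, so its mean modulus is $\frac{\sqrt\pi}2\sqrt{nX}$. Being a sum of two independent standard exponentials, $X$ has density $xe^{-x}$. Hence
\[
\EE|\Gamma|=2\pi\cdot\frac{\sqrt{\pi n}}2\int_0^\infty x^{-1/2}\,xe^{-x}\,dx=2\pi\cdot\frac{\sqrt{\pi n}}{2}\cdot\frac{\sqrt\pi}2=\frac{\pi^2}2\sqrt n. \qedhere
\]
\end{proof}

\begin{remark}
The equator entered only through its length. For any smooth curve $C\subset\hat\C$ the same proof gives $\EE|r^{-1}(C)|=\frac\pi4\sqrt n\,|C|$. In particular, the level set $\{|r|=t\}$ has average length $\pi^2\sqrt n\,t/(1+t^2)$.
\end{remark}

\section{More geometry: the average number of meridian tangents}\label{sec:tangents}

A uniformly random rotation of $S^1$ almost surely misses any given finite set. So, by Lemma \ref{lemma:inv} and Fubini's theorem, $S^1$ almost surely contains no critical value of $r$, and $\Gamma$ is a smooth compact curve. It also avoids $0$ and $\infty$ almost surely. Let $\kappa\geq0$ be its absolute geodesic curvature, and let $\nu(E)$ be the number of its meridian tangents lying in a set $E$. Put
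\[
m=\binom n2,\qquad T_n=\frac{n^3-m^{3/2}}{n^2-m}=n+\frac m{n+\sqrt m}.
\]

\begin{thm}\label{thm:tangents}
For every $n\geq1$ and every Borel set $E\subset\hat\C$, of spherical area $|E|$,
\[
\EE\int_\Gamma\kappa\,ds=\pi T_n\qquad\text{and}\qquad \EE\,\nu(E)=\frac{|E|}{4\pi}\,T_n .
\]
\end{thm}

The proof occupies the next three subsections.

\subsection{Reduction to a Taylor coefficient}
Let $u$ be a unit tangent vector to the sphere at $w$. For $z\in r^{-1}(w)$, let $\kappa_u(z)$ be the absolute geodesic curvature at $z$ of the preimage of the great circle tangent to $u$, and let $K(z)$ be the average of $\kappa_u(z)$ over all unit vectors $u$ at $w$. Set
\[
\Psi(u)=\sum_{z\in r^{-1}(w)}\frac{\kappa_u(z)}{r^\#(z)},
\]
and let $\ol\Psi(w)$ be the average of $\Psi$ over the unit vectors at $w$. If $u_w$ is a unit tangent to the great circle $S^1$ at $w$, then, as in \eqref{eq:two},
\[
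\int_\Gamma\kappa\,ds=\int_{S^1}\Psi(u_w)\,ds(w),\qquad\qquad\int_{\hat\C}\ol\Psi\,dA=\int_{\hat\C}K\,r^\#\,dA .
\]
Rotations act transitively on unit tangent vectors. By Lemma \ref{lemma:inv}, both $\EE\Psi(u)$ and $\EE[K(z)r^\#(z)]$ are thus constant, and as before
\[
\EE\int_\Gamma\kappa\,ds=2\pi\,\EE[K(0)r^\#(0)].
\]

The quantities $K(0)$ and $r^\#(0)$ do not change if $r$ is followed by a rotation. We choose one that sends $r(0)$ to $0$, and so replace $r$ by
\begin{equation}\label{eq:normal}
\frac{b_0p-a_0q}{\ol{a_0}\,p+\ol{b_0}\,q}=c_1z+c_2z^2+\cdots .
\end{equation}
Then $r^\#(0)=|c_1|$, which is almost surely nonzero. The great circles through $0$ are the lines $e^{i\theta}\R$. Near $0$, the preimage of such a line is the curve
\[
z(t)=\frac{e^{i\theta}}{c_1}\,t-\frac{c_2e^{2i\theta}}{c_1^3}\,t^2+O(t^3).
\]
Its Euclidean curvature at $t=0$ is $|\operatorname{Im}(z''/z')|/|z'|=2|c_1|\,|\operatorname{Im}(e^{i\theta}c_2/c_1^2)|$. Its spherical curvature is half of this, because $ds=(2+O(|z|^2))|dz|$. Since $|\sin\theta|$ has mean $2/\pi$, we obtain $K(0)=\frac2\pi|c_2/c_1|$. Therefore
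\begin{equation}\label{eq:c2}
\EE\int_\Gamma\kappa\,ds=4\,\EE|c_2| .
\end{equation}

\subsection{Computation of the expectation}
Divide the numerator and denominator in \eqref{eq:normal} by $\sqrt X$. Given $(a_0,b_0)$, their coefficients of $z^k$, $k\geq1$, are obtained from $(a_k,b_k)$ by a fixed unitary matrix. The quotient therefore has the form
\[
\frac{\sqrt n\,\xi z+\sqrt m\,\eta z^2+\cdots}{\sqrt X+\sqrt n\,\zeta z+\cdots},\qquad\text{whence}\qquad c_2=\frac{\sqrt{mX}\,\eta-n\xi\zeta}{X},
\]
with $\xi,\eta,\zeta\sim N_\C(0,1)$ independent of each other and of $X$. Given $X$ and $\xi$, the last numerator has law $N_\C(0,mX+n^2|\xi|^2)$. The densities of $X$ and $|\xi|^2$ are $xe^{-x}$ and $e^{-y}$. Substituting $x=st$, $y=s(1-t)$, we find
\begin{align*}
\EE|c_2|&=\frac{\sqrt\pi}2\int_0^\infty\!\!\int_0^\infty\sqrt{mx+n^2y}\;e^{-x-y}\,dx\,dy\\
&=\frac{\sqrt\pi}2\int_0^\infty s^{3/2}e^{-s}\,ds\int_0^1\sqrt{mt+n^2(1-t)}\,dt
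=\frac{\sqrt\pi}2\cdot\frac{3\sqrt\pi}4\cdot\frac23\,T_n=\frac\pi4\,T_n .
\end{align*}
With \eqref{eq:c2}, this proves the first formula of the theorem.

\subsection{End of the proof}\label{sec:pole}
For $P\in S^2$ and an interval $I\subset(-1,1)$, let $\nu_P(I)$ count the points $x\in\Gamma$ with $x\cdot P\in I$ at which $\Gamma$ is tangent to the great circle through $x$ and $P$. Parametrize the components of $\Gamma$ by arc length, $x=x(s)\in\R^3$. Tangency at $x(s)$ means that
\[
P=F(s,\phi):=x(s)\cos\phi+x'(s)\sin\phi
\]
for a (unique) $\phi\in(-\pi,\pi)$, and then $x\cdot P=\cos\phi$. With $N=x\times x'$ we have $x''=-x\pm\kappa N$, so $F_s=F_\phi\pm\kappa\sin\phi\,N$. As $F_\phi$ is a unit vector orthogonal to $N$, the Jacobian of $F$ is $\kappa|\sin\phi|$. By \eqref{eq:area},
\[
\int_{S^2}\nu_P(I)\,dA(P)=\int_\Gamma\kappa\,ds\int_{\{\cos\phi\in I\}}|\sin\phi|\,d\phi=2|I|\int_\Gamma\kappa\,ds .
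\]
By Lemma \ref{lemma:inv}, $\EE\nu_P(I)$ does not depend on $P$, so it equals $|I|T_n/2$. When $P$ is the north pole, $\nu_P(I)=\nu(Z)$ for the zone $Z=\{x:x\cdot P\in I\}$, whose area is $2\pi|I|$. Thus the second formula of the theorem holds for zones. The measure $E\mapsto\EE\nu(E)$ gives no mass to the poles and is invariant under rotations about the polar axis. It is therefore determined by its values on zones, and the formula holds for all $E$. \qed

\begin{remark}\label{rem:constant}
Since $m\sim n^2/2$, we have $T_n\sim\frac{4-\sqrt2}2n$. To compare with \cite[Section 4.2]{LL}, note that for $z=x+iy$,
\[
\partial_x^2|p|^2(0)=2a_2\ol{a_0}+2|a_1|^2+2a_0\ol{a_2}.
\]
In \cite{LL} the terms containing $a_2$, and likewise $b_2$, carry the coefficient $1$ instead of $2$: the off-diagonal corner entries of the matrix $Q$ there should be $2w$ rather than $w$. The omission amounts to halving $a_2$ and $b_2$, that is, to replacing $m$ by $m/4$. With this replacement $T_n/n$ would tend to
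\[
\frac{1-8^{-3/2}}{1-8^{-1}}=\frac{32-\sqrt2}{28},
\]
which is the constant stated in \cite{LL}.
\end{remark}

\section{Topology}\label{sec:topology}

\subsection{Arrangements of lemniscates}
An \emph{arrangement} $\A\subset\R^2$ is a finite union of disjoint Jordan curves, called its circles. As in \cite{LL}, the symbol $\sim$ between pairs of spaces means that they are homeomorphic as pairs. Call a smooth real function $f$ \emph{regular} on a compact smoothly bounded region $M\subset\C$ if $f\neq0$ on $\partial M$ and $df\neq0$ wherever $f=0$. We use two standard facts.
\begin{itemize}
\item[(T1)] (Thom's isotopy lemma.) If $f$ is regular on $M$, so is every smooth $\tilde f$ close enough to $f$ in $C^1(M)$, and some diffeomorphism of $M$, equal to the identity near $\partial M$, carries $\{f=0\}$ onto $\{\tilde f=0\}$.
\item[(T2)] (A consequence of the Schoenflies theorem.) If two Jordan curves $C_1$, $C_2$ bound closed disks in the same component of $\R^2\setminus\A$, then $(\R^2,\A\cup C_1)\sim(\R^2,\A\cup C_2)$.
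\end{itemize}
Let $\D$ be the open unit disk. A pair of polynomials $(\alpha,\beta)$ \emph{realizes} $\A$ if $f=|\alpha|^2-|\beta|^2$ is regular on $\ol\D$ and $(\D,\D\cap\{f=0\})\sim(\R^2,\A)$.

\begin{lemma}\label{lemma:model}
An arrangement of $d$ circles is realized by polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
For $d=0$ take $(0,1)$. For $d\geq1$, delete an innermost circle and realize the rest by $(\alpha,\beta)$, of degree at most $d-1$. The deleted circle corresponds to a curve in some component $U$ of $\D\setminus\{f=0\}$. Exchanging $\alpha$ and $\beta$ if necessary, we may assume $f<0$ on $U$. Choose a closed disk $B\subset U$, of center $z_0$ and radius $R$. On $B$ the function $h=\alpha/\beta$ is holomorphic and $|h|\leq c<1$. For small $\e>0$ put
\[
\alpha_\e=(z-z_0)\alpha+\e\beta,\qquad\beta_\e=(z-z_0)\beta,\qquad f_\e=|\alpha_\e|^2-|\beta_\e|^2 .
\]
As $\e\to0$, we have $f_\e\to|z-z_0|^2f$ in $C^1(\ol\D\setminus\operatorname{int}B)$. By (T1), $f_\e$ is regular on this region, and its zero set there is the image of the old one under a diffeomorphism of $\ol\D$ fixing $B$.

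In $B$, the zeros of $f_\e$ are the points where $h_\e=h+\e/(z-z_0)$ has modulus $1$. For $|w|=1$, the equation $h_\e(z)=w$ reads $(z-z_0)(w-h(z))=\e$. If $\e<R(1-c)$, Rouch\'e's theorem shows that it has exactly one solution in $B$, which is interior and simple. So $h_\e$ maps the compact set $B\cap\{f_\e=0\}$ bijectively onto $S^1$, with nonvanishing derivative. This set is therefore a single Jordan curve, on which $df_\e\neq0$. By (T2), $(\alpha_\e,\beta_\e)$ realizes the given arrangement.
\end{proof}

\subsection{Local arrangement of a random lemniscate}\label{sec:local}

\begin{thm}\label{thm:local}
Let $\A$ be an arrangement of $d$ circles and let $\rho>0$. There is $a>0$ such that, for every $n\geq d$ with $\rho n^{-1/2}<\pi$ and every open spherical disk $D$ of radius $\rho n^{-1/2}$,
\[
\PP\{(D,\Gamma\cap D)\sim(\R^2,\A)\}>a .
\]
\end{thm}

The conditions on $n$, implicit in \cite{LL}, exclude only finitely many degrees. The second says that $D$ is a proper disk. The first is necessary because each component of $\Gamma$ covers $S^1$, so that there are at most $n$ of them.

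\begin{proof}
By Lemma \ref{lemma:inv} we may center $D$ at $0$. Then $D=\tau\D$, where $\tau=\tan(\rho n^{-1/2}/2)$. Let $\alpha=\sum\alpha_kz^k$ and $\beta=\sum\beta_kz^k$ be given by Lemma \ref{lemma:model}. Consider the event
\begin{equation}\label{eq:event}
|\tau^ka_k-\alpha_k|\leq\delta2^{-k}\quad\text{and}\quad|\tau^kb_k-\beta_k|\leq\delta2^{-k}\qquad(0\leq k\leq n).
\end{equation}
On this event $p(\tau z)-\alpha(z)$, $q(\tau z)-\beta(z)$ and their derivatives are bounded by $2\delta$ on $\ol\D$. By (T1), we can fix $\delta>0$, depending only on $(\alpha,\beta)$, so that \eqref{eq:event} implies $(D,\Gamma\cap D)\sim(\R^2,\A)$.

The conditions in \eqref{eq:event} are independent. Since $n\tau^2\to\rho^2/4$, there is $L$ with $L^{-1}\leq n\tau^2\leq L$ for all admissible $n$. The common variance $\sigma_k^2=\binom nk\tau^{2k}$ of $\tau^ka_k$ and $\tau^kb_k$ thus satisfies $\sigma_0^2=1$ and
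\[
(Lk)^{-k}\leq\sigma_k^2\leq L^k/k!\qquad(1\leq k\leq n).
\]
So the conditions with $k\leq d$ hold together with probability at least some $a_*>0$ independent of $n$. For $k>d$ we have $\alpha_k=\beta_k=0$, and each condition has probability $1-\exp(-\delta^24^{-k}\sigma_k^{-2})$. The probability of \eqref{eq:event} is therefore at least
\[
a_*\prod_{k>d}\Big(1-\exp\big(-\delta^2k!/(4L)^k\big)\Big)^2 .
\]
This number does not depend on $n$, and it is positive because the exponentials are summable.
\end{proof}

\subsection{The number of components}
Let $b_0(\Gamma)$ denote the number of components of $\Gamma$. The deduction of the next statement follows \cite{LL}.

\begin{cor}
There is $a>0$ such that, for all $n\geq1$,
\[
an\leq\EE\, b_0(\Gamma)\leq\frac{4-\sqrt2}4\,n+\frac\pi4\sqrt n .
\]
\end{cor}

\begin{proof}
Take a maximal family of disjoint disks of radius $n^{-1/2}$. The concentric disks of twice the radius cover the sphere and have area at most $4\pi/n$, so the family has at least $n$ members. By Theorem \ref{thm:local}, each contains a component with probability at least $a$.

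On a component that does not wind around $0$, a continuous branch of $\arg z$ has a maximum and a minimum, which give two meridian tangents. Any other component meets the real axis at least twice. By Crofton's formula \cite{Sa}, a uniformly random great circle meets $\Gamma$ in $|\Gamma|/\pi$ points on average. By Lemma \ref{lemma:inv}, it follows that $\EE\#(\Gamma\cap\R)=\EE|\Gamma|/\pi$. Theorems \ref{thm:length} and \ref{thm:tangents} now give $\EE\, b_0(\Gamma)\leq\frac12T_n+\frac\pi4\sqrt n$. Finally, $T_n\leq\frac{4-\sqrt2}2n$ because $m\leq n^2/2$.
\end{proof}

\begin{remark}
The constant $\frac{4-\sqrt2}4\approx0.646$ replaces the constant $\frac{32-\sqrt2}{56}\approx0.546$ that was derived in \cite{LL} from the count of meridian tangents. The smaller bound may still be true, but it does not follow from that count.
\end{remark}

\end{document}
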